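\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\E}{\mathfrak{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[All flat bundles over Sasakian manifolds]{The non-abelian Hodge correspondence for all flat bundles over compact Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

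\begin{abstract}
We prove a non-abelian Hodge correspondence for all flat bundles over an arbitrary compact Sasakian manifold. The correspondences of Biswas and Kasuya apply to flat bundles admitting a basic Hermitian metric, such as the semi-simple and the quasi-regular ones. To reach the others, we allow the Higgs field a nilpotent component along the Reeb vector field. We show that the tensor category of flat bundles is equivalent to that of semistable Higgs bundles of this kind with vanishing first and second basic Chern numbers. Ordinary basic Higgs bundles do not suffice for such a statement. We also prove the Sasakian form of the theorem of Demailly, Peternell and Schneider on numerically flat bundles, without quasi-regularity and without a hypothesis on the second Chern class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a projective manifold, the flat bundles correspond to the semistable Higgs bundles with vanishing first and second Chern numbers \cite{Cor,Si}. The same holds over a compact K\"ahler manifold \cite{NZ1,Den}. For a compact Sasakian manifold $M$, Biswas and Kasuya \cite{BK} matched the semi-simple flat bundles with the polystable basic Higgs bundles (b-Higgs bundles) whose first and second basic Chern classes vanish. In \cite[Theorems 5.6 and 5.7]{BK2} they went on to flat bundles admitting a basic Hermitian metric, and in particular to quasi-regular flat bundles. There the Higgs bundles are described by the existence of a filtration, rather than by semistability. The purpose of this paper is to obtain the full correspondence, with no hypothesis on $M$ or on the flat bundle.

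The basic difficulty is visible on a Heisenberg nilmanifold. Its fundamental group has a standard unipotent representation, and the holonomy of this representation along a Reeb orbit is a non-trivial unipotent matrix. The associated flat bundle therefore has no basic metric. In fact, on this manifold there is no tensor equivalence at all between the flat bundles and the semistable b-Higgs bundles with vanishing Chern numbers (Example \ref{heis}).

We therefore enlarge the Higgs side. Let $\eta$ be the contact form. An \emph{extended Higgs bundle} is a basic holomorphic bundle $E$ with a basic $\End E$-valued $(1,0)$-form $\theta$ and a basic holomorphic endomorphism $N$ such that
\[
\db\theta+N\,d\eta=0,\qquad \theta\wedge\theta=0,\qquad [\theta,N]=0 .
\]
The endomorphism $N$ is automatically nilpotent, and $N=0$ gives the b-Higgs bundles. Like stability in \cite{BK2}, semistability includes the existence of a basic metric on $E$. Our main result, Theorem \ref{main}, says that on every compact Sasakian manifold the following tensor categories are equivalent:
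\begin{itemize}
\item all flat bundles;
\item the semistable extended Higgs bundles with vanishing first and second basic Chern numbers.
\end{itemize}
The equivalence also identifies the cohomologies. On the flat side, $N$ generates the unipotent part of the holonomy along the Reeb flow. For $N=0$ we recover the theorems of \cite{BK2}, now with semistability in place of a filtration (Corollary \ref{Nzero}). The basic metric on the Higgs side cannot be omitted. We determine what its omission adds: exactly one nilpotent endomorphism of the flat bundle (Theorem \ref{nometric}).

The analytic part of the proof shows that a semistable object with vanishing Chern numbers is a successive extension of harmonic bundles (Theorem \ref{filt}). In the projective case this is due to Simpson \cite[Theorem 2]{Si}, and in the K\"ahler case to Nie and Zhang \cite{NZ1}, whose strategy of passing to a flat limit we follow. An extended Higgs bundle defines an ordinary Higgs bundle on the Vaisman manifold $M\times S^1$, so the existence theorem of \cite{NZ2} for Gauduchon manifolds is available. The non-K\"ahler filtration theorems of \cite{LNZ,PZZ} use an astheno-K\"ahler metric, which the Vaisman metric is not when $\dim M\ge5$; we work transversally instead. The algebraic part combines Simpson's method of DG-categories \cite[\S3]{Si} with Kasuya's almost-formality \cite{Ka}.

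The endomorphism $N$ resembles the nilpotent residue in Tran's correspondence for quasi-projective curves \cite{Tr}, which is obtained by other methods. Further work on stability and harmonic metrics in the Sasakian setting includes \cite{WZ,Ka2,GKO,Ha}. We do not treat the topology of moduli spaces, which is studied for stable objects in \cite{Ka2}.

Finally we consider the numerically flat bundles of Demailly, Peternell and Schneider \cite{DPS}. Their Sasakian analogue was studied in \cite[\S6]{BK2}, assuming that both the manifold and the bundle are quasi-regular. Flat quotients were obtained there under an additional hypothesis on the second Chern class. Theorem \ref{nflat} removes all three hypotheses.

\section{Preliminaries on Sasakian manifolds}

\subsection{Basic vector bundles}

Throughout, $M$ is a compact connected Sasakian manifold of dimension $2n+1\ge3$, with CR structure $T^{1,0}$, contact form $\eta$, Reeb field $\xi$ and Reeb flow $\varphi_t$. The form $\omega=d\eta$ is a K\"ahler form on the local leaf spaces of the flow. We write $\Lambda$ for the contraction with $\omega$, and put $d\mu=\omega^n\wedge\eta/n!$. A form $\alpha$ is \emph{basic} if $i_\xi\alpha=0=\mathcal L_\xi\alpha$. Since basic forms of degree $2n+1$ vanish, Stokes' theorem gives
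\begin{equation}\label{stokes}
\int_M d\alpha\wedge\eta=0\qquad\text{for $\alpha$ basic of degree }2n-1 .
\end{equation}

A \emph{b-holomorphic bundle} is a smooth complex vector bundle $E$ with a flat partial connection along $\C\xi\oplus T^{0,1}$. Locally it is the pull-back of a holomorphic bundle on the leaf space \cite{Ra}. Let $\nabla_\xi$ be the derivative along $\xi$, and let $\Phi_t:E\to E$ be its parallel transport, which covers $\varphi_t$. The basic $E$-valued forms $A^{p,q}_B(E)$ carry an operator $\db$.

A Hermitian metric $h$ is \emph{basic} if it is $\Phi_t$-invariant. It then has a Chern connection $\nabla^h$, whose curvature $F_h$ is a basic $(1,1)$-form. The basic Chern classes are computed from $\nabla^h$, or from any connection differing from it by a basic $1$-form. The two \emph{Chern numbers} are
\[
\deg E=\int_M c_{1,B}(E)\wedge\omega^{n-1}\wedge\eta,\qquad
\nu(E)=\int_M \mathrm{ch}_{2,B}(E)\wedge\omega^{n-2}\wedge\eta ,
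\]
with $\nu(E)=0$ if $n=1$. The orthogonal complement of a $\Phi_t$-invariant sub-bundle is $\Phi_t$-invariant. Hence both numbers are additive in exact sequences whose middle term has a basic metric.

\subsection{Harmonic bundles}

A \emph{b-Higgs bundle} is a b-holomorphic bundle $E$ with $\theta\in A^{1,0}_B(\End E)$ such that $\db\theta=0$ and $\theta\wedge\theta=0$. A \emph{harmonic bundle} is a b-Higgs bundle with a basic metric $h$ for which $D=\nabla^h+\theta+\theta^*$ is flat. On basic forms we then have $D=D'+D''$, where $D''=\db+\theta$. A harmonic bundle is \emph{irreducible} if $D$ is. We use the following known results.

\begin{theorem}\label{known}\
\begin{enumerate}
\item {\rm(\cite{Cor}, \cite[Theorems 4.2 and 7.2]{BK})} A flat bundle underlies a harmonic bundle if and only if it is semi-simple. Every harmonic bundle is an orthogonal direct sum of irreducible ones. The b-Higgs bundles underlying the irreducible ones are the stable b-Higgs bundles with $c_{1,B}=0$ and $\nu=0$.
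\item {\rm(\cite[\S4]{Ka}, \cite[\S5.2]{BK2})} For a harmonic bundle $U$, put $Z^*(U)=\ker D'\subset A^*_B(U)$. The inclusions of $(Z^*(U),D'')$ in $(A_B^*(U),D)$ and in $(A^*_B(U),D'')$ are quasi-isomorphisms.
\end{enumerate}
\end{theorem}

\section{Extended Higgs bundles}

\subsection{Definition and first properties}

\begin{definition}
An \emph{extended Higgs bundle} $\E=(E,\theta,N)$ consists of a b-holomorphic bundle $E$, a form $\theta\in A^{1,0}_B(\End E)$ and a section $N\in A^0_B(\End E)$ satisfying
\begin{equation}\label{ext}
\db\theta+N\omega=0,\qquad \db N=0,\qquad\theta\wedge\theta=0,\qquad[\theta,N]=0 .
\end{equation}
A morphism is a basic holomorphic bundle map intertwining both $\theta$ and $N$. Tensor products and duals are defined by the Leibniz rule.
\end{definition}

On $I^*(E)=A^*_B(E)\oplus\eta\wedge A^{*-1}_B(E)$ define
\[
D''(\alpha+\eta\wedge\beta)=\db\alpha+\omega\wedge\beta-\eta\wedge\db\beta+(\theta+N\eta)\wedge(\alpha+\eta\wedge\beta).
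\]
Its square is the multiplication by $\db\theta+N\omega+\theta\wedge\theta-\eta\wedge(\db N+[\theta,N])$. Separating types, we see that \eqref{ext} is the vanishing of this form. The cohomology of $(I^*(E),D'')$ is denoted by $H^*_{Dol}(\E)$.

\begin{lemma}\label{nilp}
The endomorphism $N$ is nilpotent.
\end{lemma}

\begin{proof}
Basic holomorphic functions on $M$ are constant, so the eigenvalues of $N$ are constant. The generalized eigenbundle $E_\lambda$ is a b-holomorphic direct summand preserved by $\theta$. Taking the trace on it gives $\db\tr(\theta|_{E_\lambda})=-\lambda\rk(E_\lambda)\,\omega$. Multiply by $\omega^{n-1}\wedge\eta$ and integrate. By \eqref{stokes} we get $\lambda=0$.
\end{proof}

Let $\mathcal V$ be a coherent subsheaf of the sheaf of basic holomorphic sections of $E$, with torsion-free quotient. It is a sub-bundle outside a transversely analytic set of codimension at least two. We call $\mathcal V$ a \emph{sub-Higgs sheaf} if this sub-bundle is preserved by $\theta$ and $N$. If $E$ has a basic metric, $\deg\mathcal V$ is defined by integrating the first Chern form of the sub-bundle, as in \cite[\S3.3]{BK2}.

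\begin{definition}
$\E$ is \emph{semistable} if $E$ admits a basic Hermitian metric and $\deg\mathcal V/\rk\mathcal V\le\deg E/\rk E$ for every non-zero sub-Higgs sheaf $\mathcal V$.
\end{definition}

\subsection{The associated Vaisman manifold}

Let $V=M\times\R/\Z$, with coordinate $s$ on the second factor. It is a complex manifold with
$T^{0,1}V=T^{0,1}\oplus\C(\xi+\ii\,\partial_s)$. The form $\zeta=\eta+\ii\,ds$ has type $(1,0)$, and $d\zeta=\db\zeta=\omega$. The Hermitian form
\[
\omega_V=\omega+\eta\wedge ds=\omega+\tfrac{\ii}{2}\,\zeta\wedge\overline\zeta
\]
is Gauduchon, because $\partial\db(\omega_V^n)$ is a constant multiple of $\omega^{n+1}=0$. The fields $\xi$ and $\partial_s$ generate an action of $\R^2$ by holomorphic isometries.

A b-holomorphic bundle $E$ pulls back to an $\R^2$-equivariant holomorphic bundle $E_V$. The invariant metrics on $E_V$ are the pull-backs of the basic metrics on $E$. The equations \eqref{ext} say precisely that
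\[
\Theta=\theta+N\zeta
\]
is a Higgs field on $E_V$. For a metric $h$ on $E_V$ put $K_h=\ii\Lambda_V(F_h+[\Theta,\Theta^*])$. If $h$ is basic, then
\begin{equation}\label{Kh}
K_h=\ii\Lambda(F_h+[\theta,\theta^*])+2[N,N^*].
\end{equation}
In particular $K_h=0$ for a harmonic bundle.

Let $\mathcal F\subset E_V$ be a saturated Higgs subsheaf and $\pi$ the orthogonal projection onto it. Up to a positive constant factor, its Gauduchon degree is given by the Chern--Weil formula (see \cite{LT,NZ2})
\begin{equation}\label{CW}
\int_V\big(\tr(\pi K_h)-|\db\pi|^2-|[\Theta,\pi]|^2\big)\,\omega_V^{n+1}.
\end{equation}

Locally $V$ is the product of a leaf space and a disc, $\R^2$ acts by translations of the disc, and $E_V$ is pulled back from the leaf space. Thus the $\R^2$-invariant saturated Higgs subsheaves of $E_V$ are the pull-backs of the sub-Higgs sheaves of $\E$. When $E$ has a basic metric, their degrees on $V$ and on $M$ agree up to the factor $n$.

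\begin{lemma}\label{ssV}
Suppose that $E$ has a basic metric and $\deg E=0$. Then $\E$ is semistable if and only if $(E_V,\Theta)$ is semistable.
\end{lemma}

\begin{proof}
Suppose that $E_V$ has a Higgs subsheaf of positive degree. It suffices to find an invariant saturated one.

For each $j$ that occurs as the rank of a Higgs subsheaf, let $d_j$ be the supremum of the degrees of such subsheaves. It is finite by \eqref{CW}, and $d_0=0$. Choose $\lambda>0$ so that the numbers $d_j-\lambda j$ are distinct and one of them is positive. Let the largest occur at $j=q$, and let $m\ge0$ be the second largest. Choose a saturated Higgs subsheaf $\mathcal F$ of rank $q$ with $\deg\mathcal F-\lambda q>m$. In particular $\deg\mathcal F>0$.

For $g\in\R^2$, the Higgs subsheaf $g\mathcal F$ has the same degree. If $g\mathcal F\ne\mathcal F$, then neither $\mathcal F\cap g\mathcal F$ nor $\mathcal F+g\mathcal F$ has rank $q$. The exact sequence
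\[
0\to\mathcal F\cap g\mathcal F\to\mathcal F\oplus g\mathcal F\to\mathcal F+g\mathcal F\to0
\]
then gives $2(\deg\mathcal F-\lambda q)\le2m$, a contradiction. So $\mathcal F$ is invariant.
\end{proof}

\subsection{Approximate Hermite--Einstein metrics}

We use the theorem of Nie and Zhang in the form in which it is proved, by the continuity method of \cite{UY}. The choice of background metric is that of \cite[\S3.2]{LT}.

\begin{theorem}[{\cite[Theorems 1.1 and 3.2]{NZ2}}]\label{NZ}
Take a semistable Higgs bundle of degree zero over a compact Gauduchon manifold, and a metric $h$ on it with $\tr K_h=0$. Put $h_0=h\exp(K_h)$. For every $\varepsilon\in(0,1]$ there is a smooth metric $h_\varepsilon$ with
\begin{equation}\label{pert}
K_{h_\varepsilon}+\varepsilon\log(h_0^{-1}h_\varepsilon)=0,
\end{equation}
and $\sup|K_{h_\varepsilon}|_{h_\varepsilon}\to0$ as $\varepsilon\to0$.
\end{theorem}

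Write $P=\ii\Lambda_V\partial\db$. We have $Pu\le0$ at a maximum point of a real function $u$.

\begin{proposition}\label{approx}
If $\E$ is semistable and $\deg E=0$, then there are basic metrics $h_k$ on $E$ with $\sup|K_{h_k}|_{h_k}\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{ssV}, Theorem \ref{NZ} applies to $(E_V,\Theta)$. Rescale a basic metric conformally to get $h$ with $\tr K_h=0$. The conformal factor is unique up to a constant, hence invariant. So $h$ and $h_0$ are basic. The solution of \eqref{pert} will therefore be basic if it is unique.

Let $H=h_0e^{u}$ and $H'=h_0e^{v}$ be two solutions, and put $\sigma=\tr(H^{-1}H')+\tr(H'^{-1}H)-2\rk E\ge0$. The computation in \cite[Proposition 2.3]{ZZZ} gives
\begin{align*}
P\sigma&\ge\varepsilon\tr\big((e^{-v}e^{u}-e^{-u}e^{v})(u-v)\big)\\
&=2\varepsilon\sum_{a,b}|\langle x_a,y_b\rangle|^2(u_a-v_b)\sinh(u_a-v_b).
\end{align*}
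Here $x_a$ and $y_b$ are $h_0$-orthonormal eigenbases of $u$ and $v$, with eigenvalues $u_a$ and $v_b$. The last sum is positive unless $u=v$. Thus $\sigma$ vanishes at its maximum point, and $H=H'$.
\end{proof}

\section{Semistable bundles with vanishing Chern numbers}

In this section $C$ denotes constants that may depend on $M$ and $\E$, but not on the metric on $E$.

\subsection{A priori estimates}

Choose a local coframe with $\omega_V=\ii\sum_{j=0}^ne^j\wedge\overline{e^j}$ and $e^0=\zeta/\sqrt2$, and write $\Theta=\sum\Theta_je^j$. The $\Theta_j$ commute, $\Theta_0=\sqrt2N$, and
\[
K_h=\ii\Lambda F_h+Q,\qquad Q=\sum_j[\Theta_j,\Theta_j^*].
\]
A holomorphic section $\sigma$ of a Hermitian holomorphic bundle on $V$ with curvature $F$ satisfies the Bochner formula
\[
P|\sigma|^2=|\nabla\sigma|^2-\langle\ii\Lambda_VF\sigma,\sigma\rangle .
\]
Apply it to a morphism $f:\E\to\E'$ between extended Higgs bundles with basic metrics. Since $\Theta_j'f=f\Theta_j$, we obtain
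\begin{equation}\label{boch}
P|f|^2=|\nabla f|^2+\sum_j|\Theta_j'^*f-f\Theta_j^*|^2-\langle K'f-fK,f\rangle .
\end{equation}
By the maximum principle, \emph{a morphism between harmonic bundles is parallel for their flat connections}.

\begin{lemma}\label{apriori}
Let $h$ be a basic metric with $\delta=\sup|K_h|\le1$. Then $|\theta|\le C$ and $|N|^2\le C\delta$.
\end{lemma}

\begin{proof}
The first bound follows the argument of \cite[Lemma 2.7]{Si}. Commuting $r\times r$ matrices $X_j$ are simultaneously upper triangular in some unitary basis. For $W=\mathrm{diag}(r,\dots,1)$ we have
\[
\tr(W[X_j,X_j^*])=\sum_{a<b}(b-a)|X_{j,ab}|^2 .
\]
Hence the sum of the squared norms of the strictly triangular parts is at most $|W|\,|\sum_j[X_j,X_j^*]|$. The eigenvalues of the $\Theta_j$ do not depend on $h$, and those of $N$ vanish. Therefore
\begin{equation}\label{la}
|\Theta|^2\le C(1+|Q|),\qquad|N|^2\le C\,|[N,N^*]| .
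\end{equation}

The Bochner formula for the section $\Theta$ of $\End E_V\otimes\Omega^1_V$ gives
\[
P|\Theta|^2\ge|Q|^2-|K_h||Q|-C|\Theta|^2 .
\]
At a maximum point of $|\Theta|$, this and \eqref{la} bound $|Q|$, and hence $|\Theta|$.

Next, \eqref{boch} with $f=N$ gives $P|N|^2\ge2|[N,N^*]|^2-2\delta|N|^2$. At a maximum point of $|N|$ we get $|N|^4\le C\delta|N|^2$ from \eqref{la}.
\end{proof}

Put $R_h=F_h+[\theta,\theta^*]$. By \eqref{ext}, the connection $D_h=\nabla^h+\theta+\theta^*$ has curvature
\begin{equation}\label{curv}
D_h^2=R_h+\partial\theta+(\partial\theta)^*-(N+N^*)\omega ,
\end{equation}
where $\partial$ is the $(1,0)$-part of $\nabla^h$. Recall that a skew-Hermitian $(1,1)$-form $F$ on a Hermitian vector space of dimension $m\ge2$ satisfies
\begin{equation}\label{HR}
\tr(F\wedge F)\wedge\frac{\omega^{m-2}}{(m-2)!}=\big(|F|^2-|\Lambda F|^2\big)\frac{\omega^m}{m!}.
\end{equation}

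\begin{lemma}\label{energy}
Let $h$ be as in Lemma \ref{apriori}. There is $c>0$, depending only on $n$, such that
\[
\Big|\,c\,\nu(E)+\int_M\big(|R_h|^2+2|\partial\theta|^2\big)d\mu\,\Big|\le C\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{Kh} and Lemma \ref{apriori}, $|\Lambda R_h|\le C\delta$. This proves the lemma for $n=1$, where $\partial\theta=0$ and $R_h=(\Lambda R_h)\omega$.

For $n\ge2$ we have $-8\pi^2\nu(E)=\int_M\tr(D_h^2\wedge D_h^2)\wedge\omega^{n-2}\wedge\eta$. Insert \eqref{curv}. By \eqref{HR} and consideration of types, the terms without $N$ contribute
\[
(n-2)!\int_M\big(|R_h|^2-|\Lambda R_h|^2+2|\partial\theta|^2\big)d\mu .
\]
The terms with $N$ are pointwise bounded by $C|N|(|\Lambda R_h|+|N|)\le C\delta$.
\end{proof}

\subsection{A curvature bound}

Fix $p=2n+3$. The next lemma is a transverse form of an estimate of Uhlenbeck and Yau \cite{UY}; see also \cite[\S6.2]{Do}. We include a proof.

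\begin{lemma}\label{Lp}
Let $h_k$ be basic metrics on $E$ with Chern curvatures $F_k$. Suppose that $|\Lambda F_k|\le C$ and $|F_k|\le u_k+C$, where the $u_k$ are basic functions tending to $0$ in $L^2(M)$. Then the norms $\|F_k\|_{L^p(M)}$ are bounded.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Fix a small $\rho_0>0$. For $x\in M$ and $\rho\le2\rho_0$, let $B_\rho(x)$ be the geodesic ball about $x$ in a local leaf space. The flow preserves all our structures, so this ball and the connection on it are well defined up to isomorphism. A ball contained in one such ball is again of this kind. We use the scale-invariant norms
\[
\|F\|_{q,x,\rho}=\Big(\rho^{2q-2n}\int_{B_\rho(x)}|F|^q\Big)^{1/q}.
\]

\emph{Step 1. For $F=F_k$ and $\rho\le\rho_1\le\rho_0$ we have}
\begin{equation}\label{mono}
\|F\|_{2,x,\rho}^2\le C\big(\|F\|^2_{2,x,\rho_1}+\rho_1^4\big).
\end{equation}
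This is clear for $n=2$. For $n\ge3$, choose holomorphic coordinates centred at $x$ and a potential $\psi=|z|^2+O(|z|^3)$ with $\omega=dd^c\psi=\ii\partial\db\psi$, uniformly in $x$. Then $|\partial\psi|^2\le\psi(1+C\sqrt\psi)$. The form $\tau=\tr(F\wedge F)$ is closed, so Stokes' theorem gives
\[
\int_{\psi<t}\tau\wedge\omega^{n-2}=\int_{\psi=t}\tau\wedge\omega^{n-3}\wedge d^c\psi
=\frac{d}{dt}\int_{\psi<t}\tau\wedge\omega^{n-3}\wedge\ii\partial\psi\wedge\db\psi .
\]
By \eqref{HR} on the hyperplane $\ker\partial\psi$, the last integrand is at most $(n-3)!\,|\partial\psi|^2|F|^2$ times the volume form. Put $e(t)=\int_{\psi<t}|F|^2$. Applying \eqref{HR} also to the left side, we get
\[
(n-2)\big(e(t)-Ct^n\big)\le t(1+C\sqrt t)\,e'(t).
\]
Hence, for a suitable constant $C'$, the derivative of $\exp(C'\sqrt t)\,t^{2-n}e(t)$ is at least $-Ct$. The set $\{\psi<t\}$ lies between two balls of radii comparable to $\sqrt t$, so integration gives \eqref{mono}.

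\emph{Step 2. There is $\kappa>0$ such that, for $\rho\le\rho_0$, the inequality $\|F\|_{p,x,\rho}\le\kappa$ implies $\|F\|_{2p,x,\rho/2}\le C$.}

Rescale $B_\rho(x)$ to unit size. Its metric is then close to the Euclidean one, and $\Lambda F$ remains bounded. For small $\kappa$, Uhlenbeck's gauge theorem (\cite{Uh}, \cite[Chapter 6]{We}) gives a unitary frame in which the connection form $A$ satisfies $d^*A=0$ and $\|A\|_{W^{1,p}}\le C$. Since $p>2n$, the form $A$ is uniformly bounded. Therefore so are
\[
\db A^{0,1}=-A^{0,1}\wedge A^{0,1}\quad\text{and}\quad
2\db^*A^{0,1}=d^*A-\ii\Lambda(F-A\wedge A).
\]
The interior estimate for $\db+\db^*$ bounds $A^{0,1}$, and hence $A$, in $W^{1,2p}$ on the half ball.

\emph{Step 3.} Let $\epsilon>0$. The hypothesis gives
\[
\|F_k\|^2_{2,x,\rho_1}\le C\rho_1^{4-2n}\|u_k\|^2_{L^2(M)}+C\rho_1^4 .
\]
By \eqref{mono} we can choose first $\rho_1$ and then $k_0$ so that $\|F_k\|_{2,x,\rho}\le\epsilon$ for all $x$, all $\rho\le\rho_1$ and all $k\ge k_0$.

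Put $\Psi_k(\rho)=\sup_x\|F_k\|_{p,x,\rho}$. Suppose that $k\ge k_0$, $\rho\le\rho_1/2$ and $\Psi_k(\rho)\le\kappa$. Step 2 and H\"older's inequality give $\Psi_k(\rho/2)\le C\epsilon^{a}$ with $a=1/(p-1)$. A ball of radius $2\rho$ is covered by a bounded number of balls of radius $\rho/2$. So $\Psi_k(2\rho)\le C\epsilon^a$, with $C$ independent of $\epsilon$.

Fix $\epsilon$ with $C\epsilon^a\le\kappa$. For each $k$ we have $\Psi_k(2^{-j}\rho_1)\le\kappa$ when $j$ is large. Descending induction on $j$ gives $\Psi_k(\rho_1)\le\kappa$ for all $k\ge k_0$, and the lemma follows.
\end{proof}

\subsection{The filtration}

We say that $\E$ is a \emph{successive extension of harmonic bundles} if it has a filtration $0=E_0\subset E_1\subset\dots\subset E_\ell=E$ by b-holomorphic sub-bundles preserved by $\theta$ and $N$, such that each $E_j/E_{j-1}$ has $N=0$ and underlies a harmonic bundle. After refining the filtration, the quotients may be taken irreducible.

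\begin{theorem}\label{filt}
Let $\E$ be an extended Higgs bundle admitting a basic metric. If $\E$ is semistable of degree zero, then $\nu(E)\le0$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\E$ is semistable and $\deg E=\nu(E)=0$;
\item $\E$ is a successive extension of harmonic bundles.
\end{enumerate}
In that case all basic Chern classes of $E$ of positive degree vanish.
\end{theorem}

\begin{proof}
The inequality follows from Proposition \ref{approx} and Lemma \ref{energy}.

Assume (2). The filtration splits $\Phi_t$-invariantly. The sum of the flat connections on the quotients is then a flat connection on $E$ that computes the basic Chern classes, so these vanish. By \eqref{CW} the quotients are semistable of degree zero on $V$. Hence so is $(E_V,\Theta)$, and (1) follows.

Assume (1). It suffices to find a sub-bundle $S\subset E$, preserved by $\theta$ and $N$, which is an irreducible harmonic bundle. Indeed, $E/S$ then has a basic metric, is semistable and has vanishing Chern numbers, so induction on the rank applies.

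\emph{The limit bundle.} Take $h_k$ as in Proposition \ref{approx}. By Lemmas \ref{apriori} and \ref{energy} and by \eqref{curv}, with norms taken in $h_k$, the following hold: $\theta$ is bounded, $N\to0$ uniformly, and $R_{h_k}$ and $D_{h_k}^2$ tend to $0$ in $L^2$. Thus Lemma \ref{Lp} applies with $u_k=|R_{h_k}|$, and $F_{h_k}$ is bounded in $L^p$.

We apply Uhlenbeck's compactness theorem (\cite{Uh}, \cite[Theorem A]{We}) on $M$. After passing to a subsequence, there are isometries $g_k:(E,h_k)\to(E,h_1)$ of class $W^{2,p}$ such that the transported Chern connections $\nabla_k$ converge to a unitary connection $\nabla$, weakly in $W^{1,p}$ and uniformly. Let $\E_k$ be the result of transporting $\E$ by $g_k$, and let $\Theta_k$ be its Higgs field on $V$.

On $V$, the operator $\db$ on sections has injective symbol, the operators $\nabla_k^{0,1}$ have uniformly convergent coefficients, and $p>\dim_\R V$. The elliptic estimate therefore gives the following principle.

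\begin{quote}
$(*)$ A uniformly bounded sequence of sections, the $k$-th being holomorphic for $\nabla_k$, is bounded in $W^{1,p}$. A subsequence converges uniformly, and weakly in $W^{1,p}$, to a section holomorphic for $\nabla$.
\end{quote}
This holds for the tensor product of any fixed holomorphic bundle with $E_V$, its dual or $\End E_V$. All our sections are independent of $s$. For these, holomorphic on $V$ means basic and holomorphic on $M$.

By $(*)$ we may assume that $\Theta_k$ converges to a limit $\theta_\infty$. It has no $\zeta$-component, since $N\to0$. The connection $\nabla+\theta_\infty+\theta_\infty^*$ is the weak $W^{1,p}$ limit of the transported $D_{h_k}$, so it is flat. In particular $F_\nabla=-[\theta_\infty,\theta_\infty^*]$.

In a local Coulomb gauge, this equation and the holomorphicity of $\theta_\infty$ show by elliptic bootstrapping that $\nabla$ and $\theta_\infty$ are smooth. The transition functions between such gauges are then smooth as well. Since $F_\nabla$ has type $(1,1)$ and $i_\xi F_\nabla=0$, the connection $\nabla$ defines a b-holomorphic structure for which the metric is basic. We have obtained a harmonic bundle $U$.

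\emph{The sub-bundle.} Normalize the morphisms $g_k^{-1}:\E_k\to\E$ by constants, so that they have supremum norm $1$ with respect to $h_1$. By $(*)$, a subsequence converges uniformly to a non-zero morphism $f:U\to\E$, which is smooth by elliptic regularity. Choose an irreducible summand $S$ of $U$ with $f|_S\ne0$.

Now normalize the morphisms $g_k\circ f|_S:S\to\E_k$ in the same way. By $(*)$, a subsequence converges uniformly to a non-zero morphism $S\to U$. This morphism is parallel by \eqref{boch}. As $S$ is irreducible, it is injective on every fibre. By uniform convergence, $g_k\circ f|_S$ is injective on every fibre for some $k$. Hence $f$ embeds $S$ as a sub-bundle of $E$.
\end{proof}

\section{Flat bundles over compact Sasakian manifolds}

\subsection{Three complexes}

For a harmonic bundle $U$, put
\[
J^*(U)=Z^*(U)\oplus\eta\wedge Z^{*-1}(U)\subset I^*(U).
\]
Since $D'$ is a derivation and $\partial\omega=0$, these spaces are closed under products, and $D$ and $D''$ restrict to the same differential on $J^*(U)$. The first assertion of the next lemma is a variant of Kasuya's model \cite{Ka}.

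\begin{lemma}\label{qi}
The inclusions of $J^*(U)$ in $(A^*(M,U),D)$ and in $(I^*(U),D'')$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The space $I^*(U)$ consists of the $\Phi_t$-invariant forms. The flow $\Phi_t$ commutes with $D$ and acts by isometries, and its generator is $Di_\xi+i_\xi D$. If $\alpha$ is $D$-harmonic, then $Di_\xi\alpha$ is both harmonic and exact, so $\alpha$ is invariant. The Green operator also commutes with $\Phi_t$. Hence $(I^*(U),D)\subset(A^*(M,U),D)$ is a quasi-isomorphism.

For either differential, $A_B^*(U)$ is a subcomplex of $I^*(U)$ with quotient $A_B^{*-1}(U)$. Likewise $Z^*(U)$ is a subcomplex of $J^*(U)$ with quotient $Z^{*-1}(U)$. Now use Theorem \ref{known}(2) and the five lemma.
\end{proof}

\subsection{Extensions of harmonic bundles}

\begin{theorem}\label{main}
For every compact Sasakian manifold $M$, the following $\C$-linear tensor categories are equivalent:
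\begin{itemize}
\item the category of all flat complex vector bundles over $M$;
\item the category of semistable extended Higgs bundles $(E,\theta,N)$ over $M$ with $\deg E=\nu(E)=0$.
\end{itemize}
On semi-simple flat bundles the equivalence is that of \cite{BK}. If a flat bundle $(E,D)$ corresponds to $\E$, then $H^*(M,E)\cong H^*_{Dol}(\E)$. Moreover, the two smooth bundles can be identified so that $N$ is $D$-parallel and $D_\xi=\nabla_\xi+N$.
\end{theorem}

\begin{proof}
By Theorem \ref{filt}, the second category consists of the successive extensions of harmonic bundles that admit a basic metric. In particular it is closed under tensor products and duals. We compare both categories with a third one, $\mathcal T$, following \cite[\S3]{Si}.

An object of $\mathcal T$ is a harmonic bundle $U$ with an element $a\in J^1(\End U)$ satisfying
\begin{equation}\label{MC}
Da+a\wedge a=0 .
\end{equation}
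We require $a$ to be strictly upper triangular for some orthogonal decomposition $U=U_1\oplus\dots\oplus U_\ell$ into harmonic bundles. For two objects, give $J^*(\Hom(U,\widetilde U))$ the twisted differential
\[
f\longmapsto Df+\widetilde a\wedge f-(-1)^{\deg f}f\wedge a .
\]
The morphisms $(U,a)\to(\widetilde U,\widetilde a)$ are the closed elements of degree zero. The tensor product is $(U\otimes\widetilde U,\ a\otimes1+1\otimes\widetilde a)$.

\emph{The two functors.} The first sends $(U,a)$ to the flat bundle $(U,D+a)$. For the second, write $a=\alpha^{0,1}+\alpha^{1,0}+N\eta$ with $\alpha^{0,1},\alpha^{1,0},N$ basic. Keep $\nabla_\xi$, and replace $\db$ by $\db+\alpha^{0,1}$ and $\theta$ by $\theta+\alpha^{1,0}$. As $Da=D''a$, equation \eqref{MC} says that $(D''+a)^2=0$. So we obtain an extended Higgs bundle with operator $D''+a$. The metric of $U$ is basic on it, and it is a successive extension of the $U_j$. Both functors are the identity on underlying smooth bundles and bundle maps, and both preserve tensor products.

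\emph{Full faithfulness.} Twist the complexes $(A^*(M,\Hom(U,\widetilde U)),D)$ and $(I^*(\Hom(U,\widetilde U)),D'')$ by $a$ and $\widetilde a$ as above. Their closed elements of degree zero are the morphisms of flat bundles and of extended Higgs bundles, respectively. By triangularity, all three twisted complexes have compatible finite filtrations. The graded pieces are the untwisted complexes of the harmonic bundles $\Hom(U_i,\widetilde U_j)$. By Lemma \ref{qi} and the five lemma,
\begin{equation}\label{tw}
\text{both inclusions of twisted complexes are quasi-isomorphisms.}
\end{equation}
In degree zero this gives full faithfulness. Taking $U$ trivial of rank one gives the isomorphism of cohomologies.

\emph{Essential surjectivity.} We use induction on the rank. An object $E\neq0$ of either category is an extension of a harmonic bundle $U_\ell$ by an object of smaller rank. On the flat side this follows from Theorem \ref{known}(1), and on the Higgs side from Theorem \ref{filt}. By induction the sub-object comes from some $(\widetilde U,\widetilde a)$.

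Split the extension smoothly. On the Higgs side use the basic metric, so that the splitting is basic. The operator of $E$ becomes
\[
\begin{pmatrix}D+\widetilde a&b\\0&D\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}D''+\widetilde a&b\\0&D''\end{pmatrix}.
\]
Here $b$ is a closed element of degree one in the twisted complex $A^*(M,\Hom(U_\ell,\widetilde U))$, respectively $I^*(\Hom(U_\ell,\widetilde U))$. Changing the splitting by an element of degree zero changes $b$ by its differential. By \eqref{tw} we can arrange that $b\in J^1$. Then $E$ comes from $\widetilde U\oplus U_\ell$ with $a=\left(\begin{smallmatrix}\widetilde a&b\\0&0\end{smallmatrix}\right)$.

So both functors are equivalences. The objects with $a=0$ give the correspondence of \cite{BK}. Finally $(D+a)_\xi=\nabla_\xi+N$, and the $\eta$-component of \eqref{MC} is $DN+[a,N]=0$.
\end{proof}

\begin{corollary}\label{Nzero}
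Under Theorem \ref{main}, a flat bundle admits a basic Hermitian metric if and only if $N=0$. Hence such flat bundles form a tensor category equivalent to that of the semistable b-Higgs bundles with $\deg=\nu=0$. If $M$ is quasi-regular, this equivalence preserves quasi-regularity and regularity of bundles in the sense of \cite{BK2}.
\end{corollary}

\begin{proof}
The parallel transport of the flat connection along the Reeb flow is $\Phi_te^{-tN}$, where $\Phi_t$ is isometric. As $N$ is nilpotent, it is bounded in $t$ only if $N=0$. If $N=0$, the flows on the two sides coincide. Quasi-regularity and regularity are periodicity conditions on this flow.
\end{proof}

\begin{example}\label{heis}
Let $M$ be a compact quotient of the Heisenberg group of dimension $2n+1$. It has invariant forms $dz_j$ and $\eta$ with $\omega=\ii\sum_j dz_j\wedge d\overline z_j$. Let $U$ be the trivial harmonic bundle of rank $n+2$, with matrix units $e_{jk}$, $0\le j,k\le n+1$. Then
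\[
a=\sum_{j=1}^n\big(e_{0j}\,dz_j+e_{j,n+1}\,d\overline z_j\big)+\ii\,e_{0,n+1}\,\eta
\]
lies in $J^1(\End U)$ and satisfies \eqref{MC}. The flat connection $d+a$ has $N=\ii\,e_{0,n+1}\ne0$.

The flat bundles that are successive extensions of the trivial line bundle form the category of representations of the complex Heisenberg group. Among them, those with $N=0$ have trivial holonomy along the Reeb circles. They form the category of representations of the abelian unipotent group $\C^{2n}$. A $\C$-linear tensor equivalence preserves the unit object and its successive extensions, and these two groups are not isomorphic. By Corollary \ref{Nzero}, there is thus no such equivalence between all flat bundles on $M$ and the semistable b-Higgs bundles with vanishing Chern numbers.
\end{example}

\subsection{Bundles without a basic metric}

Let $B$ be an endomorphism of an extended Higgs bundle $\E$; its eigenvalues are constant. Replacing $\nabla_\xi$ by $\nabla_\xi-B$ gives another extended Higgs bundle, since $B$ is basic, holomorphic and commutes with $\theta$ and $N$. Its flow is $\Phi_te^{tB}$, and $B$ is again an endomorphism of it.

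\begin{proposition}\label{jordan}
Every extended Higgs bundle $\E$ has a unique endomorphism $B$ with real eigenvalues such that the bundle $\E^\circ$ defined by $\nabla_\xi-B$ admits a basic metric. All morphisms commute with these endomorphisms.
\end{proposition}

\begin{proof}
Let $T$ be the closure of the Reeb flow in the isometry group of $M$. It is a torus preserving the Sasakian structure. For $\tau\in T$, the space $\Hom(\E,\tau^*\E)$ is the kernel of an operator with injective symbol that depends smoothly on $\tau$. Its dimension is upper semicontinuous, and is invariant under translation by the dense subgroup $\{\varphi_t\}$. It is therefore constant, and these spaces form a smooth vector bundle over $T$.

The isomorphisms form an open subset $G$ of this vector bundle. It is a Lie group acting smoothly on $E$. The image of $G\to T$ is open, hence equal to $T$. The kernel is the group of units of the finite-dimensional complex algebra $\End\E$, which is connected. So $G$ is connected and $\pi_1(G)\to\pi_1(T)$ is onto. A maximal compact subgroup of $G$ is a deformation retract of $G$, so it maps onto $T$. Choose in it a one-parameter subgroup $k_t$ covering $\varphi_t$.

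The flow $\Phi_t$ is central in $G$. Hence $k_t=\Phi_te^{tB_1}$ for some $B_1\in\End\E$ commuting with $k_t$. Let $Y$ act by $\mathrm{Im}\,\lambda$ on the generalized $\lambda$-eigenbundle of $B_1$, and put $B=B_1-\ii\,Y$. Then $B$ has real eigenvalues, and $\Phi_te^{tB}=k_te^{-\ii tY}$ lies in a compact subgroup of $G$. Averaging gives a basic metric on $\E^\circ$.

Now let $f:\E\to\E'$ be a morphism, and let $B$ and $B'$ have the stated property. Conjugating $f$ by the two isometric flows gives $e^{tB'}fe^{-tB}$, which is thus bounded for $t\in\R$. The operator $f\mapsto B'f-fB$ on $\Hom(\E,\E')$ has real eigenvalues, so a bounded orbit of its exponential is constant. Hence $B'f=fB$. Taking $f=\mathrm{Id}$ gives uniqueness.
\end{proof}

\begin{theorem}\label{nometric}
For every compact Sasakian manifold, the following categories are equivalent:
\begin{itemize}
\item the extended Higgs bundles that are successive extensions of harmonic bundles, with no basic metric assumed;
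\item the pairs consisting of a flat bundle and a nilpotent parallel endomorphism $B$.
\end{itemize}
The bundles admitting a basic metric correspond to the pairs with $B=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{jordan}, $\E\mapsto(\E^\circ,B)$ is an equivalence from all extended Higgs bundles to pairs consisting of one that admits a basic metric and an endomorphism with real eigenvalues.

Suppose that $\E$ is a successive extension of harmonic bundles. By functoriality, $B$ preserves the filtration and vanishes on the quotients. So $B$ is nilpotent, and $\E^\circ$ has the same filtration with the same quotients. Theorems \ref{filt} and \ref{main} then turn $(\E^\circ,B)$ into a pair of the second kind.

Conversely, given such a pair, refine the filtration by the kernels of the powers of $B$ to one with irreducible flat quotients. The functors in the proof of Theorem \ref{main} preserve underlying bundle maps, so this filtration passes to $\E^\circ$. As $B$ vanishes on its quotients, $\E$ is a successive extension of the same harmonic bundles.
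\end{proof}

The case $N=0$ identifies the category underlying $\mathcal C_{Dol,B}$ of \cite[Example 5.5]{BK2}. The theorem also shows that the basic metric is needed in Theorem \ref{main}. On a sphere all flat bundles are trivial. However, the trivial bundle of rank two with $\nabla_\xi=\xi+\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ is a non-split extension of the trivial b-Higgs line bundle by itself.

\section{Numerically flat vector bundles}

Following \cite[Definition 6.1]{BK2}, a b-holomorphic bundle $E$ is \emph{nef} if there are basic metrics $h_m$ on the symmetric powers $S^mE$, $m\ge1$, with the following property. For each $\epsilon>0$ and all large $m$,
\[
\ii F_{h_m}\ge-m\epsilon\,\omega\otimes\mathrm{Id}
\]
in the sense of Griffiths. The bundle is \emph{numerically flat} if $E$ and $E^*$ are both nef. The use of Segre classes below comes from \cite{DPS}.

\begin{theorem}\label{nflat}
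For a b-holomorphic bundle $E$ over any compact Sasakian manifold, the following are equivalent:
\begin{enumerate}
\item $E$ is numerically flat;
\item $E$ is semistable and $\deg E=\nu(E)=0$;
\item $E$ admits a basic metric, and a filtration by b-holomorphic sub-bundles whose quotients are unitary flat.
\end{enumerate}
In that case all basic Chern classes of $E$ of positive degree vanish, and the partial connection of $E$ extends to a flat connection.
\end{theorem}

\begin{proof}
A harmonic bundle with $\theta=0$ is unitary flat. So Theorem \ref{filt}, applied to $(E,0,0)$, gives the equivalence of (2) and (3) and the vanishing of the Chern classes. In the proof of Theorem \ref{main}, an object $(U,a)$ corresponding to $(E,0,0)$ must have $\theta_U=0$ and $a=\alpha^{0,1}$. Then $D+a$ is the required flat connection.

Assume (3), and split the filtration orthogonally. Then $\db_E$ is the sum of the operators of the quotients and a strictly upper triangular basic form. Give the quotients their flat metrics, rescaled by successive powers of a constant. This makes the triangular form and its derivative as small as we like. So for each $m$ there is a basic metric on $E$ with $|F|\le1/m$. The curvatures of the induced metrics on $S^mE$ and $S^mE^*$ have operator norms bounded independently of $m$. This proves (1).

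Assume (1), and put $r=\rk E$. Let $X\to M$ be the bundle of one-dimensional quotients of $E$. It carries a transversely holomorphic flow, and the analogue of \eqref{stokes} holds on it. The line bundle $\mathcal O(m)$ is a quotient of the pull-back of $S^mE$. It therefore has a basic metric with $\ii F\ge-m\epsilon\omega$ for large $m$. Thus $2\pi c_{1,B}(\mathcal O(1))+\epsilon[\omega]$ has a semipositive basic representative for every $\epsilon>0$. Letting $\epsilon\to0$, we get
\[
\int_Xc_{1,B}(\mathcal O(1))^{r-1+j}\wedge\omega^{n-j}\wedge\eta\ge0\qquad(1\le j\le n).
\]
Compute these integrals with the metric induced by $h_1$. Integration along the fibres gives the Segre forms; this is a pointwise identity on the local leaf spaces \cite{Di}. For $j=1,2$ these forms are $c_1$ and $c_1^2-c_2$.

The case $j=1$, for $E$ and for $E^*$, gives $\deg E=0$. If $n\ge2$, the basic harmonic representative of $c_{1,B}(E)$ is then primitive \cite{EK}. Hence $\int_M c_{1,B}^2\wedge\omega^{n-2}\wedge\eta\le0$, and
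\[
2\nu(E)=\int_M\big(2(c_{1,B}^2-c_{2,B})-c_{1,B}^2\big)\wedge\omega^{n-2}\wedge\eta\ge0 .
\]

Next let $\mathcal F\subset E_V$ be a saturated subsheaf, of slope $\mu$. The saturation of the image of $S^m\mathcal F$ in $S^mE_V$ agrees with $S^m\mathcal F$ outside codimension two, so it has slope $m\mu$. Since $E^*$ is nef, the dual metrics on $S^mE$ satisfy $\ii\Lambda F\le nm\epsilon\,\mathrm{Id}$ for large $m$. Formula \eqref{CW} gives $m\mu\le Cm\epsilon$ with $C$ independent of $m$ and $\epsilon$. Hence $\mu\le0$, and $E$ is semistable. Theorem \ref{filt} now gives $\nu(E)\le0$, so $\nu(E)=0$. This proves (2).
\end{proof}

\begin{remark}
By Theorems \ref{main} and \ref{nflat}, the numerically flat bundles embed fully faithfully in the flat bundles that admit a basic metric and have unitary semi-simplification. The embedding need not be essentially surjective, and \cite[Corollary 6.5]{BK2} should be read with this qualification. Indeed, let $\alpha$ be a non-zero basic holomorphic $1$-form. The connection $d+\left(\begin{smallmatrix}0&\alpha\\0&0\end{smallmatrix}\right)$ is an extension of trivial flat line bundles, but the corresponding Higgs field is non-zero.
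\end{remark}

\end{document}
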